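\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[sc]{mathpazo}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{question}[definition]{Question}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{fact}[definition]{Fact}
\newtheorem{claim}{Claim}[definition]
\newcommand{\rs}{{\upharpoonright}}
\newcommand{\en}{\operatorname{end}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\OO}{\mathcal O}

\title{The isomorphism relation of non-classifiable theories at singular cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the Borel-reducibility of isomorphism relations for models of singular cardinality. Let $\kappa$ be a singular strong limit cardinal of uncountable cofinality, for instance $\beth_{\omega_1}$. We prove in ZFC that if $T$ is classifiable and $T'$ is not, then the isomorphism of models of $T$ of size $\kappa$ is continuously reducible to that of $T'$. Moreover, if $T'$ is unstable, or superstable with DOP or OTOP, then its isomorphism relation is $\Sigma^1_1$-complete, while that of $T$ is $\Delta^1_1$.
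\end{abstract}

\section{Introduction}

Classification theory and generalized descriptive set theory give two ways of saying that a countable complete theory is complicated. In the first, a theory is \emph{classifiable} if it is superstable and has neither DOP nor OTOP. The other theories are of four kinds: unstable, stable unsuperstable, superstable with DOP, and superstable with OTOP. In the second, $T'$ is at least as complicated as $T$ if the isomorphism relation $\cong_T$ on models of size $\kappa$ is Borel reducible to $\cong_{T'}$. Friedman, Hyttinen and Kulikov \cite{FHK} asked whether the two agree: \textit{If $T$ is classifiable and $T'$ is not, is $\cong_T$ Borel reducible to $\cong_{T'}$?}

Positive answers have been obtained under various hypotheses. For successor $\kappa$, a reduction was obtained from diamond in \cite{HKM}, and Moreno \cite{Mor2} obtained one when $\kappa=\lambda^+=2^\lambda$ and $2^{\mathfrak c}\le\lambda=\lambda^{\omega_1}$. For inaccessible $\kappa$, stable theories $T'$ with OCP were treated in \cite{HM} and superstable theories with S-DOP in \cite{Mor1}. The recent paper \cite{FM} treats theories $T$ with fewer than $\kappa$ models. The $\Sigma^1_1$-completeness of various non-classifiable theories was shown in $L$ and in forcing extensions, see \cite{HK}, \cite{FMR}, \cite{Mor1} and \cite{Mor2}.

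All these results assume $\kappa^{<\kappa}=\kappa$. Shelah's Main Gap has no such restriction, and ZFC does not prove that there is an uncountable cardinal with this property. (Relative to large cardinals, take a model in which $2^\nu=\nu^{++}$ for all infinite $\nu$, as in \cite{Mer}, and cut it at the first inaccessible.) Borel sets at other cardinals are studied in \cite{DM} and \cite{HMV}. For the space $2^\kappa$ to have a basis of size $\kappa$ one needs only $2^{<\kappa}=\kappa$, and this holds at every strong limit cardinal. So we are led to the following question.

\begin{question}\label{Q}
Does Borel reducibility reflect Shelah's classification when $\kappa$ is a singular strong limit cardinal?
\end{question}

We answer it for every such $\kappa$ of uncountable cofinality. Corollary \ref{C2} shows that $\cong_T\ \le_c\ \cong_{T'}$ whenever $T$ is classifiable and $T'$ is not. Corollary \ref{C1} shows that $\cong_{T'}$ is $\Sigma^1_1$-complete for three of the four kinds of non-classifiable theories, and for these kinds the reduction is strict. In particular, at these cardinals the two conclusions of \cite{Mor1} hold in ZFC for all superstable theories with DOP. We do not treat countable cofinality, and we do not prove strictness for stable unsuperstable theories.

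The earlier reductions pass through equivalence modulo the club filter on $\kappa$. This tool is lost here, because a subset of $\cf(\kappa)$ is a bounded object and every property of it is Borel. Instead we attach to each $\Sigma^1_1$ equivalence relation a family of trees of height $\cf(\kappa)$, and we read a branch, or an approximation to one, off the types that a model omits. Several ingredients are adapted from earlier work. The stabilization of word length in inverse limits of free groups is used in \cite{JST} and \cite{LS} to compute automorphism groups. Marking linear orders by stationary sets of cuts, and diagonalizing at a strong limit of cofinality $\omega$, are methods of Shelah, see \cite[Chapter VIII]{Sh}. Claim \ref{wide} is a canonization argument in the style of \cite{RS}, and Lemma \ref{virtual} follows the method of \cite[XIII \S1]{Sh}.

Throughout the paper $\kappa$ is a singular strong limit cardinal of cofinality $\mu>\omega$. We fix a sequence $(\kappa_i)_{i<\mu}$ of infinite cardinals, cofinal in $\kappa$, such that $\kappa_i^\mu=\kappa_i$ and $2^{\kappa_i}<\kappa_j$ for $i<j$. For $x\in2^\kappa$ we write $x|i$ for $x\rs\kappa_i$. Theories are complete, in a countable relational vocabulary $\{P_m\mid m<\omega\}$, and have infinite models.

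The basic open sets of $2^\kappa$ are the sets $\{x\mid\zeta\subset x\}$ with $\zeta\in2^{<\kappa}$. The Borel sets are generated from them by complements and unions of length $\kappa$. A set is $\Sigma^1_1$ if it is the projection of a closed set, and $\Delta^1_1$ if its complement is also $\Sigma^1_1$. Since there are only $\kappa$ basic open sets, the usual arguments show that $\Sigma^1_1$ contains the Borel sets, is closed under Borel preimages, and has a universal set. Hence some $\Sigma^1_1$ set is not $\Delta^1_1$.

For equivalence relations $E_1,E_2$ on $2^\kappa$, we write $E_1\le_BE_2$ if some Borel function $G$ satisfies $x\,E_1\,y\Leftrightarrow G(x)\,E_2\,G(y)$, and $E_1\le_cE_2$ if $G$ can be taken continuous. A $\Sigma^1_1$ equivalence relation is \emph{$\Sigma^1_1$-complete} if every $\Sigma^1_1$ equivalence relation is continuously reducible to it.

\begin{definition}[The isomorphism relation]
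Fix a bijection $\pi:\omega\times\kappa^{<\omega}\to\kappa$ that maps each $\omega\times\kappa_i^{<\omega}$ onto $\kappa_i$. For $x\in2^\kappa$, let $\A_x$ be the structure with domain $\kappa$ in which $P_m(\bar a)$ holds if and only if $x(\pi(m,\bar a))=1$. We write $x\cong_Ty$ if $\A_x$ and $\A_y$ are isomorphic models of $T$, or neither is a model of $T$.
\end{definition}

\section{Preliminaries}

\subsection{Trees of paths}

Let $E$ be a $\Sigma^1_1$ equivalence relation. A \emph{presentation} of $E$ is a sequence of sets $W_i\subseteq(2^{\kappa_i})^3$, closed under restriction, such that
$$x\,E\,y\iff\exists w\in2^\kappa\ \forall i<\mu\ \ (x|i,y|i,w|i)\in W_i.$$
Every $\Sigma^1_1$ equivalence relation has a presentation. Fix one.

\begin{definition}
Let $F_i$ be the free group on $W_i$. View $(u,v,w)\in W_i$ as an edge from $u$ to $v$, and its inverse as an edge from $v$ to $u$. Let $S_i(x)\subseteq F_i$ be the set of reduced words that are paths starting at $x|i$. For $g\in S_i(x)$ let $\en(g)\in2^{\kappa_i}$ be its last vertex and $|g|$ its length. The empty word $1_i$ belongs to $S_i(x)$, with end $x|i$.

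For $i\le j$, restriction of letters induces a homomorphism $F_j\to F_i$. We write $g\le g'$ if it sends $g'$ to $g$. This makes the disjoint union $S(x)=\bigcup_{i<\mu}S_i(x)$ a tree with levels $S_i(x)$.
\end{definition}

Notice that $g\le g'$ implies $\en(g)\subseteq\en(g')$ and $|g|\le|g'|$. If the lengths are equal, then no cancellation occurs, so the letters of $g$ are the restrictions of the letters of $g'$.

\begin{lemma}\label{paths}
\begin{enumerate}
\item If $x\,E\,y$, then there are $e_i\in F_i$ of length one such that the maps $g\mapsto e_ig$ form an isomorphism from $S(x)$ onto $S(y)$ that preserves ends.
\item If $S(y)$ has a chain that meets unboundedly many levels, and the ends of its elements are initial segments of $x$, then $x\,E\,y$.
\end{enumerate}
\end{lemma}
\begin{proof}
For 1, let $w$ witness $y\,E\,x$ and put $e_i=(y|i,x|i,w|i)$. For 2, the lengths along the chain are non-decreasing, so they are eventually constant because $\mu>\omega$. From that point on the letters cohere. Their unions give $y=z_0,z_1,\dots,z_n=x$ such that $z_k\,E\,z_{k+1}$ or $z_{k+1}\,E\,z_k$ for each $k<n$.
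\end{proof}

\begin{definition}
We write $x\,E^*y$ if there are $n<\omega$ and a non-empty set $R\subseteq S(y)$ such that every $g\in R$ satisfies $|g|\le n$ and $\en(g)\subset x$, and has extensions in $R$ at unboundedly many levels.
\end{definition}

The relation $E^*$ depends on the presentation. By Lemma \ref{paths}, $E\subseteq E^*$.

\begin{lemma}\label{star}
$x\,E^*y$ if and only if for every $h:S(y)\to\mu$ there is an increasing chain $(g_k)_{k<\omega}$ in $S(y)$ such that the lengths $|g_k|$ are bounded, $\en(g_k)\subset x$, and each $h(g_k)$ is below the level of some later element of the chain. In particular, the complement of $E^*$ is $\Sigma^1_1$.
\end{lemma}
\begin{proof}
Given $R$ and $h$, such a chain can be chosen inside $R$. Suppose that $x\,E^*y$ fails. For each $n$, start with $R_n=\{g\in S(y)\mid|g|\le n,\ \en(g)\subset x\}$ and repeatedly remove the elements whose remaining extensions have bounded levels. Every element is eventually removed. So for $g\in R_n$ there is $h_n(g)<\mu$ such that all extensions of $g$ in $R_n$ of level above $h_n(g)$ are removed before $g$. For $h=\sup_nh_n$, a chain as in the statement would give a descending sequence of ordinals.

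Finally, a countable chain has bounded levels. So the non-existence of such a chain is a closed condition on $x$, $y$ and a code for $h$.
\end{proof}

\subsection{Classifiable theories}

We use the decomposition theorem in the following form, working in $T^{eq}$. Recall that $N\subseteq_{na}M$ means that $N\preceq M$ and that, for every finite $A\subseteq N$, each formula over $N$ with a solution in $M\setminus N$ has a solution in $N\setminus acl(A)$. Every model has a countable $na$-submodel.

Let $(N_\eta)_\eta$ be a tree of countable $na$-submodels of $M$, of height at most $\omega$. A \emph{successor} of $N_\eta$ is a pair $(N',a)$ such that:
\begin{itemize}
\item $N'\subseteq_{na}M$ is countable and contains $N_\eta\cup\{a\}$;
\item $tp(a,N_\eta)$ is regular and, unless $\eta$ is the root, orthogonal to the model preceding $N_\eta$;
\item $N'$ is dominated by $a$ over $N_\eta$.
\end{itemize}

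\begin{fact}[{\cite[Chapter XII]{Sh}, \cite{SB}; see also \cite{HHL}}]\label{dec}
Let $T$ be classifiable and $M\models T$. Suppose that for each $\eta$, the models immediately above $N_\eta$ come from a family of successors $(N_\nu,a_\nu)$ of $N_\eta$ that is maximal subject to the $a_\nu$ being independent over $N_\eta$. Then the tree is independent and $M$ is prime over its union.
\end{fact}

Let $V[G]$ be a generic extension by $Col(\omega,\mu)$. A \emph{virtual isomorphism} between two structures of $V$ is an isomorphism $f\in V[G]$ such that $f\rs X$ and $f^{-1}\rs X$ belong to $V$ whenever $X\in V$ has size less than $\mu$ in $V$. Virtual isomorphisms are closed under composition and inverses. Since the forcing is homogeneous, their existence does not depend on $G$.

\begin{lemma}\label{virtual}
Virtually isomorphic models of a classifiable theory are isomorphic.
\end{lemma}
\begin{proof}
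Let $M$ and $M^*$ be virtually isomorphic. We build trees $(N_\eta)$ in $M$ and $(N^*_\eta)$ in $M^*$ as in Fact \ref{dec}. We also build isomorphisms $f_\eta:N_\eta\to N_\eta^*$, increasing along branches, each of which extends to a virtual isomorphism from $M$ to $M^*$. For the root, restrict a virtual isomorphism to a countable $na$-submodel.

Given $f_\eta$, name the elements of $N_\eta$ and their images by the same constants. Consider all the successors of $N_\eta$ in $M$ and of $N^*_\eta$ in $M^*$, each with an enumeration of its model. Call two of them equivalent if a virtual isomorphism that respects the constants maps one to the other. This equivalence relation belongs to $V$.

Fix a non-orthogonality class of regular types over $N_\eta$. Forking over $N_\eta$ is a pregeometry on the realizations of the types in this class. List as $(c_\alpha)$ the equivalence classes of successors $(N',a)$ with $tp(a,N_\eta)$ in the class, including their counterparts in $M^*$. Let $Y_\alpha\subseteq M$ and $Y^*_\alpha\subseteq M^*$ be the sets of elements $a$ that occur in $c_\alpha$. Choose a basis $B_\alpha$ of $Y_\alpha$ over $\bigcup_{\beta<\alpha}Y_\beta$, and choose $B^*_\alpha$ in the same way.

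A virtual isomorphism $f\supseteq f_\eta$ maps every $Y_\beta$ onto $Y^*_\beta$ and preserves dependence. So $f[B_\alpha]$ is a basis of $Y^*_\alpha$ over $\bigcup_{\beta<\alpha}Y^*_\beta$. If one of $|B_\alpha|$, $|B^*_\alpha|$ exceeds $\mu$, then they are equal, because the forcing preserves the cardinals above $\mu$. If $|B_\alpha|<\mu$, then $f\rs B_\alpha\in V$, so they are equal; the same holds if $|B^*_\alpha|<\mu$. In the remaining case both are $\mu$.

Thus we can match $B_\alpha$ with $B^*_\alpha$, and choose for their elements successors from $c_\alpha$. Doing this for every $\alpha$ and every non-orthogonality class gives the required maximal families and maps. By independence, $\bigcup_\eta f_\eta$ is elementary. By Fact \ref{dec} and the uniqueness of prime models in countable stable theories, $M\cong M^*$.
\end{proof}

\begin{lemma}\label{class}
For every $T$, the relation $E=\ \cong_T$ is $\Sigma^1_1$. If $T$ is classifiable, then it has a presentation for which $E^*=E$.
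\end{lemma}
\begin{proof}
Let the witness $w$ code the following data.
\begin{itemize}
\item The elementary diagrams of $\A_x$ and $\A_y$, together with, for each true existential statement, some $j<\mu$ such that the statement has a witness below $\kappa_j$.
\item Either a sentence of $T$ that fails in $\A_x$ and one that fails in $\A_y$, or an isomorphism $f:\A_x\to\A_y$. In the second case $w$ also gives, for each $X\subseteq\kappa$ of size less than $\mu$, some $j<\mu$ such that $X$ is contained in the domain and in the range of $f\cap(\kappa_j\times\kappa_j)$.
\end{itemize}
Since $\kappa_i^\mu=\kappa_i$, we can place all the data about elements and subsets of $\kappa_i$ in $w|i$. Let $W_i$ consist of the triples in which these data obey the truth conditions and the conditions for a partial isomorphism, as far as these can be checked below $\kappa_i$, and every bound $j\le i$ is met. This is a presentation of $E$.

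Suppose $T$ is classifiable and $R$ witnesses $x\,E^*y$. In $V[G]$ the ordinal $\mu$ is countable, so $R$ contains a chain whose levels are cofinal in $\mu$. Its lengths are bounded, hence eventually constant. As in Lemma \ref{paths}, we get $y=z_0,\dots,z_n=x$ in $V[G]$, where consecutive points are linked by a branch through the sets $W_i$. Because the bounds are met, each link either shows that neither of its two structures is a model of $T$, or gives an isomorphism between them with the restriction property that defines virtual isomorphisms. So if one of $\A_x$, $\A_y$ is a model of $T$, then all links are of the second kind, and their composition is a virtual isomorphism. Lemma \ref{virtual} gives $x\,E\,y$.
\end{proof}

\subsection{Ehrenfeucht-Mostowski models}

We write $EM(I)$ for the model of $T$ generated, according to a template, by a skeleton $(a_s)_{s\in I}$ of finite tuples. Every finite tuple of $EM(I)$ has the form $\sigma(\bar t)$, where $\sigma$ is a tuple of terms applied to the skeleton at a finite tuple $\bar t$ from $I$. The first order type of $\sigma(\bar t)$ depends only on $\sigma$ and the quantifier-free type of $\bar t$.

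\begin{fact}[{\cite[Chapters VIII, X, XII]{Sh}; see also \cite{HT}}]\label{EMord}
Suppose $T$ is unstable, or superstable with OTOP or DOP. Then there are a template for linear orders, with at most $\aleph_1$ terms, and a formula $\varphi(x,y)=\exists\bar z\bigwedge\Psi(x,y,\bar z)$, with $\Psi$ a set of first order formulas and $\bar z$ of length at most $\omega_1$, such that $EM(I)\models\varphi(a_s,a_t)$ if and only if $s<t$.
\end{fact}

For unstable $T$ the formula is first order. For OTOP it is given by the definition, and the template comes from Morley's omitting types method. For DOP, the construction of \cite[X 2.5]{Sh} gives, for each linear order, a model in which $s<t$ if and only if, for some finite $c$ of a prescribed type over $a_sa_t$, a prescribed stationary type $p_c$ has an uncountable Morley sequence. Add functions that list such a sequence when $s<t$, and countably many functions that list a maximal Morley sequence for each $c$ when $s\ge t$. Maximality is the omission of a type, so Morley's method applies again.

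Suppose $I$ has no endpoints and each of its intervals contains a copy of every linear order of size $\aleph_1$. Then a witness $\bar z$ can be moved by an order embedding, so
\begin{equation}\label{ot}
\text{the truth of }\varphi(\sigma(\bar s),\tau(\bar t))\text{ depends only on $\sigma$, $\tau$ and the order type of }\bar s\bar t.
\end{equation}

For a linear order $K$, we regard a set $J$ with $K^{<\omega}\subseteq J\subseteq K^{\le\omega}$ as a structure with the tree order, the levels, meets and the lexicographic order.

\begin{fact}[{\cite[VII \S3]{Sh}}]\label{EMtree}
If $T$ is unsuperstable, then there are a countable template for such trees and first order formulas $\varphi_n$ such that, for $\eta\in J$ of length $\omega$ and $\nu\in J$ of length $n$, $EM(J)\models\varphi_n(a_\eta,a_\nu)$ if and only if $\nu\subset\eta$.
\end{fact}

\section{Construction of models}

From now on $E$ is a $\Sigma^1_1$ equivalence relation with a fixed presentation. Fix a left-invariant linear order on each free group $F_i$, and an $\aleph_2$-saturated dense linear order $Q_0$ without endpoints of size $2^{\aleph_1}$. Products of orders are lexicographic. A \emph{cut} of an order is a partition into a non-empty initial segment and a non-empty final segment. It is a \emph{gap} if the first has no maximum and the second has no minimum.

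\subsection{Models from linear orders}

Let $\bar F_i$ be the Dedekind completion of $F_i$, with new least and greatest elements added. It has no gaps, and left multiplications extend to automorphisms of it.

Let $\theta_i=(2^{\kappa_i^+})^+$. Choose pairwise disjoint stationary sets
$$Z_u\subseteq\{\gamma<\theta_i\mid\cf(\gamma)=\kappa_i^+\},\qquad u\in2^{\kappa_i}.$$
Let $L_u$ be obtained from the ordinal $\theta_i+1$ by inserting, immediately below each $\gamma\in Z_u$, a \emph{block} ordered as the reverse of $\kappa_i^+$. The gaps of $L_u$ are exactly the cuts just below the blocks. The \emph{position} of an ordinal in $L_u$ is itself, and the position of an element of the block at $\gamma$ is $\gamma$.

\begin{definition}
A \emph{node} for $x$ is a sequence $\langle g_0,\xi_0,g_1,\xi_1,\dots\rangle$ of length less than $\mu$, built by the following rules.
\begin{itemize}
\item The entry $g_i$, in place $2i$, is any element of $\bar F_i$.
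\item If $g_i\in S_i(x)$ and $g_j\le g_i$ in $S(x)$ for all $j<i$, then the node ending with $g_i$ is \emph{live}, of level $i$ and \emph{label} $u=\en(g_i)$. It can be continued by any $\xi_i\in L_u$. Otherwise it is \emph{terminal}.
\item A node ending with $\xi_i$ is terminal if $\xi_i$ lies in a block. Otherwise it can be continued, as can every node of limit length.
\end{itemize}
Order the terminal nodes lexicographically, and let $I_x$ be the product of this order with $\mathbb Z\times Q_0$. For a node $s$, let $I_x(s)$ be the set of points whose node extends $s$. For $T$ as in Fact \ref{EMord}, let $\A^x=EM(I_x)$.
\end{definition}

The terminal nodes extending $s$ have a first and a last element. So each $I_x(s)$ is a convex set of countable cofinality and coinitiality. The order $I_x$ satisfies the hypothesis of (\ref{ot}). For a live node $s$ with label $u$ and a block $b$ of $L_u$, we call $\bigcup_{\xi\in b}I_x(s^\frown\xi)$ a \emph{block of $I_x$ belonging to $s$}. Distinct blocks of $I_x$ are disjoint.

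\subsection{Models from trees}

A \emph{trace} is a finite or infinite sequence of triples $(i,\xi,u)$, where $\xi<\kappa_i^+$, $u\in2^{\kappa_i}$, and the levels $i<\mu$ increase. For $\delta<\mu$ of cofinality $\omega$, let $D_\delta$ be the set of finite traces with levels below $\delta$. Its size is $\nu_\delta=\sup_{i<\delta}\kappa_i$, a strong limit cardinal of cofinality $\omega$. Hence $\nu_\delta^{\aleph_0}=2^{\nu_\delta}$.

\begin{definition}
A \emph{$\delta$-trap} consists of:
\begin{itemize}
\item a tree $P\subseteq D_\delta$ whose set $[P]$ of infinite branches has size $2^{\nu_\delta}$, each branch having levels cofinal in $\delta$;
\item for each $m<\omega$, a number $k(m)$ and an injection $v_m$ from the nodes of $P$ of length $k(m)$ into $D_\delta$.
\end{itemize}
For $\eta\in[P]$ we write $v_m(\eta)$ for $v_m(\eta\rs k(m))$. An infinite trace $v$ is \emph{derived} from $\eta$ if there is a sequence $(m_j)_{j<\omega}$ such that $v\rs j=v_{m_j}(\eta)$ for all $j$, and the numbers $k(m_j)$ are unbounded.
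\end{definition}

\begin{lemma}\label{bb}
There is a set $\OO$ of infinite traces such that for every $\delta$ and every $\delta$-trap:
\begin{enumerate}
\item some branch of $P$ is not in $\OO$;
\item there is $\eta\in[P]\cap\OO$ such that no element of $\OO$ other than $\eta$ is derived from $\eta$.
\end{enumerate}
\end{lemma}
\begin{proof}
For each $\delta$ we decide which traces with levels cofinal in $\delta$ belong to $\OO$. List the $\delta$-traps in order type $2^{\nu_\delta}$, and deal with them in turn, making at most $2^{\aleph_0}$ decisions for each. At a given step let $Z$ consist of the traces already decided, together with the $\nu_\delta$ many traces whose levels are bounded below $\delta$. Then $|Z|<2^{\nu_\delta}$.

If the $k(m_j)$ are unbounded, a trace is derived by means of $(m_j)$ from at most one branch. There are only $2^{\aleph_0}$ sequences $(m_j)$. So there is $\eta\in[P]\setminus Z$ from which no element of $Z$ is derived. Put $\eta$ into $\OO$, and exclude from $\OO$ all other traces derived from $\eta$. Then exclude one undecided branch of $P$. At the end, exclude everything that is still undecided.
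\end{proof}

Let $K_0$ be the set of triples $(i,\xi,g)$ with $i<\mu$, $\xi<\kappa_i^+$ and $g\in F_i$, ordered lexicographically. Let $K$ be the product of a non-principal ultrapower of $K_0$ over $\omega$ with $Q_0$. We identify $K_0$ with a subset of $K$ by fixing a point of $Q_0$. Every automorphism of $K_0$ extends to $K$. Moreover,
\begin{equation}\label{sat}
\text{if $A<B$ are countable subsets of $K$, then some element of $K\setminus K_0$ lies between them.}
\end{equation}

\begin{definition}
A finite or infinite sequence $\langle(i_n,\xi_n,g_n)\rangle_n$ from $K_0$ is \emph{live for $x$} if the $i_n$ increase and the $g_n$ form a chain in $S(x)$. Its trace is $\langle(i_n,\xi_n,\en(g_n))\rangle_n$. Let $J_x$ be obtained from $K^{\le\omega}$ by removing every infinite sequence live for $x$ whose lengths $|g_n|$ are unbounded or whose trace is in $\OO$. For unsuperstable $T$, let $\B^x=EM(J_x)$.
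\end{definition}

\begin{lemma}\label{easy}
If $x\,E\,y$, then $\A^x\cong\A^y$ and $\B^x\cong\B^y$. There are continuous functions that send $x$ to a code for $\A^x$ and to a code for $\B^x$.
\end{lemma}
\begin{proof}
Take the $e_i$ from Lemma \ref{paths}. Left multiplication by $e_i$ preserves the order of $F_i$, preserves ends, and changes lengths by at most one. Applied to all entries, it gives isomorphisms $I_x\to I_y$ and $J_x\to J_y$.

Both $I_x$ and $J_x$ have size $\kappa$. Each is an increasing union of substructures of size less than $\kappa$, the $i$-th of which depends only on $x|i$. For $I_x$ take the points whose node has length at most $2i+2$. For $J_x$ take the part built from triples of level at most $i$; these parts cover $J_x$ because $\mu>\omega$. Enumerate the model in order type $\kappa$, listing the submodels generated by these substructures one after another according to a fixed well-ordering. Then every initial segment of the resulting code depends only on some $x|i$.
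\end{proof}

\section{Main result on $\A^x$}

In this section $T$ is unstable, or superstable with OTOP or DOP.

\begin{theorem}\label{TA}
$\A^x$ and $\A^y$ are isomorphic if and only if $x\,E\,y$.
\end{theorem}

One direction is Lemma \ref{easy}. For the other, let $f:\A^x\to\A^y$ be an isomorphism. For each $d\in I_x$ fix a representation $f(a_d)=\sigma_d(\bar t_d)$, with $\bar t_d$ an increasing finite tuple from $I_y$.

\begin{lemma}\label{key}
Let $s$ be a live node for $x$, of level $i$ and label $u$. Then there are $\alpha<\theta_i$ and a finite set $N$ of live nodes for $y$ with label $u$ such that, for every $d\in I_x(s^\frown\alpha)$, the tuple $\bar t_d$ meets $I_y(s')$ for some $s'\in N$.
\end{lemma}

\noindent{\bf Comments:} No element of $\A^x$ fills a gap of $L_u$. If the lemma fails, we choose a counterexample for each $\alpha$ and take a limit of their images as $\alpha$ approaches a suitable $\gamma\in Z_u$. The limit exists in $\A^y$, and its preimage fills the gap at $\gamma$.

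\begin{proof}
Write $\theta=\theta_i$. For each $\gamma\in Z_u$, choose points $c^\gamma_\beta$ and $r^\gamma_\beta$ of $I_x(s)$, for $\beta<\kappa_i^+$, that converge monotonically to the gap at $\gamma$ from the left and from the right respectively. Let $A^\gamma_\beta$ be the set of coordinates of $\bar t_{c^\gamma_\beta}$ and $\bar t_{r^\gamma_\beta}$. Each $A^\gamma_\beta$ meets finitely many blocks of $I_y$. By the $\Delta$-system lemma we may assume that, apart from finitely many exceptions, each block meets $A^\gamma_\beta$ for at most one $\beta$. Let $N_\gamma$ be the finite set of nodes to which the exceptional blocks belong.

Pass to a stationary subset of $Z_u$ on which $|N_\gamma|$ is constant. Let $N^+$ be a maximal finite set that is contained in $N_\gamma$ for a stationary set $Z$ of these $\gamma$. Then
\begin{equation}\label{ns}
\text{for each }s'\notin N^+\text{, the set }\{\gamma\in Z\mid s'\in N_\gamma\}\text{ is non-stationary.}
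\end{equation}
Let $N$ consist of the elements of $N^+$ with label $u$. Suppose, towards a contradiction, that for each $\alpha<\theta$ there is $d_\alpha\in I_x(s^\frown\alpha)$ such that $\bar t_{d_\alpha}$ misses $\bigcup_{s'\in N}I_y(s')$. Write $\bar t_{d_\alpha}=(t^l_\alpha)_l$.

\begin{claim}\label{thin}
There is an unbounded $H\subseteq\theta$ on which $\sigma_{d_\alpha}$ and the length of $\bar t_{d_\alpha}$ are constant, and each coordinate $l$ satisfies one of the following.
\begin{enumerate}
\item The point $t^l_\alpha$ is constant.
\item There are a node $s_l$ and pairwise distinct $e^l_\alpha$ such that $t^l_\alpha\in I_y(s_l{}^\frown e^l_\alpha)$. Moreover, if $s_l$ is live, then either the positions of the $e^l_\alpha$ strictly increase, or the $e^l_\alpha$ strictly decrease inside one block.
\end{enumerate}
\end{claim}
\noindent\textit{Proof of Claim \ref{thin}.} Fix the term and the length, and treat the coordinates one at a time. Since $|Q_0|<\theta$ and $\mu<\theta$, either we reach case 1, or we may assume that the nodes of the $t^l_\alpha$ are distinct and of the same length. Let $j$ be least such that these nodes have $\theta$ many restrictions to length $j$. As $(2^{\kappa_i^+})^\mu<\theta$, the ordinal $j$ is a successor. So some node $s_l$ of length $j-1$ has $\theta$ many immediate extensions among these restrictions. The last sentence of case 2 is obtained by thinning again, because every $\theta$-sequence of ordinals has a constant or strictly increasing subsequence of length $\theta$. This finishes the proof of Claim \ref{thin}.

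\medskip
By (\ref{ns}), we can choose $\gamma\in Z$ such that:
\begin{itemize}
\item[(a)] $\gamma$ is a limit point of $H$;
\item[(b)] if $s_l\notin N^+$, then $s_l\notin N_\gamma$;
\item[(c)] if $s_l$ is live of level $i$ and the positions of the $e^l_\alpha$ increase, then their supremum over $\alpha\in H\cap\gamma$ is $\gamma$.
\end{itemize}
Let $U$ be an ultrafilter on $H\cap\gamma$ that contains the final segments. Each non-constant coordinate $l$ determines a cut $C_l$ of $I_y$, whose lower part is $\{p\mid p<t^l_\alpha\text{ for $U$-almost all }\alpha\}$.

\begin{claim}\label{room}
There is an unbounded $B\subseteq\kappa_i^+$ such that each $C_l$ has an adjacent interval, on one of its sides, that misses $\bigcup_{\beta\in B}A^\gamma_\beta$.
\end{claim}
\noindent\textit{Proof of Claim \ref{room}.} We treat the cuts one at a time. The cut $C_l$ comes from the cut determined by the $e^l_\alpha$ in the order that indexes the immediate extensions of $s_l$. Suppose the latter is not a gap. Then one side of $C_l$ ends in a set $I_y(s_l{}^\frown e)$, so $C_l$ is approached from that side by an $\omega$-sequence. Each finite set $A^\gamma_\beta$ misses the interval between $C_l$ and some term of that sequence. One term works for unboundedly many $\beta$.

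Suppose now that it is a gap. Then $s_l$ is live, say of level $j$ and label $u'$, and the gap lies just below the block at some $\rho\in Z_{u'}$. The $e^l_\alpha$ do not decrease inside one block, since then those with $\alpha\ge\gamma$ would put the cut inside that block. So their positions increase, and $\rho$ is their supremum over $H\cap\gamma$. Hence $\kappa_j^+=\cf(\rho)=\cf(\gamma)=\kappa_i^+$, that is, $j=i$. By (c), $\rho=\gamma\in Z_u\cap Z_{u'}$, so $u'=u$.

By the choice of the $d_\alpha$ we have $s_l\notin N$, hence $s_l\notin N^+$, and (b) gives $s_l\notin N_\gamma$. So the block of $I_y$ just above $C_l$ meets $\bigcup_\beta A^\gamma_\beta$ in a finite set, and an initial segment of this block is as required. This finishes the proof of Claim \ref{room}.

\medskip
Choose one such interval for each of the distinct cuts. Shrink these intervals so that they are pairwise disjoint and miss the constant coordinates. Form an increasing tuple $\bar t$ by keeping the constant coordinates and placing each other coordinate in the interval of its cut. For each $\beta\in B$, the order type of $\bar t$ over $A^\gamma_\beta$ is that of $\bar t_{d_\alpha}$ for $U$-almost all $\alpha$. Also $c^\gamma_\beta<d_\alpha<r^\gamma_\beta$ for $U$-almost all $\alpha$. Let $\sigma$ be the common value of $\sigma_{d_\alpha}$ on $H$, and let $b=f^{-1}(\sigma(\bar t))$. By (\ref{ot}),
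$$\A^x\models\varphi(a_{c^\gamma_\beta},b)\wedge\neg\varphi(a_{r^\gamma_\beta},b)\qquad\text{for all }\beta\in B.$$
But $b=\tau(\bar s)$ for some finite tuple $\bar s$ from $I_x$. For large $\beta$, the points $c^\gamma_\beta$ and $r^\gamma_\beta$ have the same order type over $\bar s$. This contradicts (\ref{ot}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{TA}]
By recursion on $i<\mu$ let $s_i=\langle1_0,\alpha_0,1_1,\alpha_1,\dots,1_i\rangle$, and let $\alpha_i$ and $N_i$ be given by Lemma \ref{key} for $s_i$. The node $s_i$ is live with label $x|i$. For each $j<\mu$ choose $d_j\in I_x(s_j)$, so that $d_j\in I_x(s_i{}^\frown\alpha_i)$ for all $i<j$.

Since $\mu>\omega$, there is a uniform ultrafilter $U$ on $\mu$ that concentrates on a set where the tuples $\bar t_{d_j}$ have a fixed length $n$. For each $i$ there are $s'_i\in N_i$ and $l_i<n$ such that, for $U$-almost all $j$, coordinate $l_i$ of $\bar t_{d_j}$ lies in $I_y(s'_i)$. Choose an unbounded $X\subseteq\mu$ on which $l_i$ is constant. For $i,i'\in X$ the sets $I_y(s'_i)$ and $I_y(s'_{i'})$ intersect, so the nodes $s'_i$ and $s'_{i'}$ are comparable. The last entries of these nodes form a chain in $S(y)$, with ends $x|i$ for $i\in X$. By Lemma \ref{paths}, $x\,E\,y$.
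\end{proof}

\section{Main result on $\B^x$}

In this section $T$ is unsuperstable.

\begin{theorem}\label{TB}
If $\B^x$ and $\B^y$ are isomorphic, then $x\,E^*y$.
\end{theorem}

\noindent{\bf Comments:} We find a large tree of branches on which an isomorphism behaves uniformly. In it we compare a branch $d$ that belongs to $J_x$ with a branch $\eta$ that does not. Copying the image of $a_d$ to $\eta$ must fail, and it can fail only because a branch is missing from $J_y$. Lemma \ref{bb} forces that branch to have the trace of $\eta$.

\begin{proof}
Let $f:\B^x\to\B^y$ be an isomorphism and let $h:S(y)\to\mu$. We look for a chain as in Lemma \ref{star}. For each $s\in J_x$ fix a representation of $f(a_s)$ as a term applied to a non-empty finite tuple from $J_y$.

Call $\eta\in K^\omega$ \emph{basic} if $\eta=\langle(i_n,\xi_n,1_{i_n})\rangle_{n<\omega}$ with the $i_n$ increasing. A basic sequence is live for $x$, and we identify it with its trace $\langle(i_n,\xi_n,x|i_n)\rangle_{n<\omega}$. It belongs to $J_x$ if and only if it is not in $\OO$. Let $\eta'_n=(\eta\rs n)^\frown(i_n,\xi_n+1,1_{i_n})$, a sibling of $\eta\rs(n+1)$.

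Partition $\omega$ into infinite sets $X_n$. List as $b_m(\eta)$, for $m\in X_n$, the coordinates of the tuples representing $f(a_{\eta\rs(n+1)})$ and $f(a_{\eta'_n})$, together with all their initial segments. We allow repetitions, and make the list depend only on $\eta\rs(n+1)$. So $A(\eta)=\{b_m(\eta)\mid m<\omega\}$ is a countable subtree of $J_y$. Let $v_m(\eta)$ be the trace of $b_m(\eta)$ if this is a finite sequence live for $y$, and the empty trace otherwise. The \emph{description} $t(\eta)$ records:
\begin{itemize}
\item the sequence $(i_n)_{n<\omega}$;
\item the terms in the representations above, and the indices $m$ of their arguments;
\item the quantifier-free type of $(b_m(\eta))_{m<\omega}$;
\item which $b_m(\eta)$ are finite and live for $y$, and for each entry $(i,\xi,g)$ of such a sequence, the values $i$, $|g|$ and $h(g)$.
\end{itemize}
A description can be coded by a countable sequence of ordinals below $\mu$. Each item in it depends on a finite initial segment of $\eta$.

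\begin{claim}\label{wide}
There are a description $t^*$, an ordinal $\delta<\mu$ and a tree $P$ such that:
\begin{enumerate}
\item every $\eta\in[P]$ is basic and has description $t^*$;
\item the levels $i_n$ of $t^*$ are cofinal in $\delta$, and all values $i$ and $h(g)$ recorded in $t^*$ are below $\delta$;
\item each node of $P$ of length $n$ has $\kappa_{i_n}^+$ immediate successors;
\item for each $m$ there is $k(m)$ such that, for $\eta,\eta'\in[P]$, $v_m(\eta)=v_m(\eta')$ if and only if $\eta\rs k(m)=\eta'\rs k(m)$.
\end{enumerate}
\end{claim}
\noindent\textit{Proof of Claim \ref{wide}.} We first construct one basic sequence $\eta^*$ and an increasing chain of models $\mathfrak M_n\prec H(\chi)$, for a large regular $\chi$. Given $\eta^*\rs n$, choose $i_n<\mu$ above the earlier levels and above the countably many values $i$ and $h(g)$ attached to the $b_m$ with $m\in X_0\cup\dots\cup X_{n-1}$. Choose $\mathfrak M_n$ of size $\kappa_{i_n}$, closed under $\omega$-sequences, with $\kappa_{i_n}+1\subseteq\mathfrak M_n$, and containing $\eta^*\rs n$ and all the objects fixed so far. Choose $\xi_n\in\kappa_{i_n}^+\setminus\mathfrak M_n$.

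Let $t^*=t(\eta^*)$ and $\delta=\sup_ni_n$, so that item 2 holds. Let $k(m)$ be the least $k$ such that $v_m(\eta^*)\in\mathfrak M_k$. Both $t^*$ and the function $m\mapsto k(m)$ belong to $\mathfrak M_0$, by countable closure.

A \emph{stage of height $k$} is a pair $(\eta\rs k,\langle v_m(\eta)\mid k(m)\le k\rangle)$, where $\eta$ is basic and $t(\eta)=t^*$. The \emph{new entries} of a stage of height $k+1$ are $\xi_k$ and the $v_m(\eta)$ with $k(m)=k+1$. The stage of $\eta^*$ of height $k$ belongs to $\mathfrak M_k$, and no new entry of its next stage belongs to $\mathfrak M_k$.

Starting with the set of all stages, repeatedly remove a stage of height $k$ if there is a set $Z$ of size at most $\kappa_{i_k}$ such that each of its remaining extensions of height $k+1$ has a new entry in $Z$. This process is definable from parameters in $\mathfrak M_0$. Suppose the stage of $\eta^*$ of height $k$ is removed. By elementarity we can take $Z\in\mathfrak M_k$, and then $Z\subseteq\mathfrak M_k$. So the next stage of $\eta^*$ was removed earlier. Since there is no descending sequence of ordinals, the stage of $\eta^*$ of height $0$ is never removed.

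Starting from that stage, choose surviving stages height by height. Suppose the stages of height $k$ have been chosen; there are at most $\kappa_{i_k}$ of them. By a recursion of length $\kappa_{i_k}^+$, give each of them $\kappa_{i_k}^+$ surviving extensions, so that no two of the chosen stages of height $k+1$ share a new entry. Let $P$ be the tree of first components of the chosen stages.

Let $\eta\in[P]$. Each finite initial segment of $\eta$ is shared with a basic sequence that has description $t^*$ and realizes the corresponding chosen stage. Hence $t(\eta)=t^*$, and $v_m(\eta)$ is the value listed in the chosen stage of height $k(m)$. Items 1, 3 and 4 follow. This finishes the proof of Claim \ref{wide}.

\medskip
For each node of $P$, the nodes comparable with it form a tree with $\prod_n\kappa_{i_n}^+=2^{\nu_\delta}$ branches. With the maps $v_m$, this tree is a $\delta$-trap. By Lemma \ref{bb} choose $d\in[P]\setminus\OO$. Then $d\in J_x$, and we write $f(a_d)=\sigma(\bar\nu)$.

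Call a coordinate $\nu$ of $\bar\nu$ a \emph{limit coordinate} if it is infinite and all its finite initial segments lie in $A(d)$. For each limit coordinate fix $(m_j)_{j<\omega}$ with $\nu\rs j=b_{m_j}(d)$. Choose $k_0$ that bounds the numbers $k(m_j)$ for each of the finitely many limit coordinates for which they are bounded. Apply Lemma \ref{bb} to the part of $P$ comparable with $d\rs k_0$. We get $\eta\in[P]\cap\OO$ such that $\eta\rs k_0=d\rs k_0$ and no other element of $\OO$ is derived from $\eta$. For each limit coordinate $\nu$ put $\nu^*=\bigcup_jb_{m_j}(\eta)$.

\begin{claim}\label{miss}
There is a limit coordinate $\nu$ such that $\nu^*\notin J_y$.
\end{claim}
\noindent\textit{Proof of Claim \ref{miss}.} Suppose not. Since $t(d)=t(\eta)$, the map $b_m(d)\mapsto b_m(\eta)$ preserves quantifier-free types. Extend it to the limit coordinates by $\nu\mapsto\nu^*$.

Every other coordinate of $\bar\nu$ outside $A(d)$ has a shortest finite initial segment $\rho\notin A(d)$. By (\ref{sat}) we can extend the map to these finitely many nodes $\rho$, respecting the order among siblings, so that the image $\rho^*$ has its last entry outside $K_0$. Then send $\rho^\frown\zeta$ to $\rho^{*\frown}\zeta$. Such a sequence is not live, so it belongs to $J_y$.

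We obtain a tuple $\bar\nu^*$ from $J_y$ whose quantifier-free type over $A(\eta)$ corresponds to that of $\bar\nu$ over $A(d)$. Let $b=f^{-1}(\sigma(\bar\nu^*))$. By Fact \ref{EMtree} applied to $d$, and because the terms recorded in $t(d)$ and $t(\eta)$ agree,
$$\B^x\models\varphi_{n+1}(b,a_{\eta\rs(n+1)})\wedge\neg\varphi_{n+1}(b,a_{\eta'_n})\qquad\text{for all }n.$$
Write $b=\tau(\bar s)$ with $\bar s$ a finite tuple from $J_x$. Since $\eta\notin J_x$, for large $n$ no coordinate of $\bar s$ extends $\eta\rs n$. For such $n$ the nodes $\eta\rs(n+1)$ and $\eta'_n$ have the same quantifier-free type over $\bar s$, a contradiction. This finishes the proof of Claim \ref{miss}.

\medskip
Let $\nu$ be as in Claim \ref{miss}. Then $\nu^*$ is live for $y$. Since $t(d)=t(\eta)$, the sequence $\nu$ is also live for $y$, and its paths have the same lengths as those of $\nu^*$. As $\nu\in J_y$, these lengths are bounded and the trace $\bigcup_jv_{m_j}(d)$ of $\nu$ is not in $\OO$. As $\nu^*\notin J_y$, its trace $\bigcup_jv_{m_j}(\eta)$ is in $\OO$.

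If the $k(m_j)$ were bounded, they would be at most $k_0$ and the two traces would be equal. So they are unbounded. Thus the trace of $\nu^*$ is derived from $\eta$, and therefore it is $\eta$.

This means that the paths $g_n$ in the entries of $\nu^*$ form a chain in $S(y)$ with levels $i_n$ and ends $x|i_n$. Their lengths are bounded, and $h(g_n)<\delta=\sup_ki_k$ by item 2 of Claim \ref{wide}. Since $h$ was arbitrary, Lemma \ref{star} gives $x\,E^*y$.
\end{proof}

\section{Corollaries}

Recall that $\kappa$ is any singular strong limit cardinal of uncountable cofinality.

\begin{corollary}\label{C1}
If $T$ is unstable, or superstable with OTOP or DOP, then $\cong_T$ is $\Sigma^1_1$-complete.
\end{corollary}
\begin{proof}
The relation $\cong_T$ is $\Sigma^1_1$ by Lemma \ref{class}. For any $\Sigma^1_1$ equivalence relation $E$, Lemma \ref{easy} and Theorem \ref{TA} give $E\le_c\ \cong_T$.
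\end{proof}

In particular, the isomorphism relations of all these theories are continuously bireducible with each other.

\begin{corollary}\label{C2}
If $T$ is classifiable and $T'$ is non-classifiable, then $\cong_T\ \le_c\ \cong_{T'}$.
\end{corollary}
\begin{proof}
By Corollary \ref{C1} we may assume that $T'$ is unsuperstable. Let $E$ be $\cong_T$, with the presentation from Lemma \ref{class}, and build the models $\B^x$ of $T'$. By Lemma \ref{easy} and Theorem \ref{TB},
$$x\,E\,y\ \Longrightarrow\ \B^x\cong\B^y\ \Longrightarrow\ x\,E^*y.$$
Since $E^*=E$, the continuous function from Lemma \ref{easy} is a reduction.
\end{proof}

\begin{corollary}
If $T$ is classifiable, then $\cong_T$ is $\Delta^1_1$. If moreover $T'$ is unstable, or superstable with OTOP or DOP, then $\cong_{T'}\ \not\le_B\ \cong_T$.
\end{corollary}
\begin{proof}
The first statement follows from Lemmas \ref{star} and \ref{class}. Let $A$ be a $\Sigma^1_1$ set that is not $\Delta^1_1$, and let $x\,E\,y$ mean that $x=y$ or $x,y\in A$. Then $E$ is $\Sigma^1_1$ and not $\Delta^1_1$. By Corollary \ref{C1}, $\cong_{T'}$ is not $\Delta^1_1$, so it is not Borel reducible to $\cong_T$.
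\end{proof}

Two parts of Question \ref{Q} remain.

\begin{question}
Can the isomorphism relation of a stable unsuperstable theory be Borel reducible to that of a classifiable theory at such a cardinal? Does Corollary \ref{C2} hold at strong limit cardinals of countable cofinality?
\end{question}

\end{document}
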